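\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fix}{Fix}

\title[The topological Noether inequality]{The topological Noether inequality for canonically polarized 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective 3-fold with $K_X$ ample and $K_X^3\ge 10^6$. We show that its topological Euler number satisfies
$$e(X)\ge -90K_X^3-470,$$
with equality exactly on the Noether line $K_X^3=\frac43p_g(X)-\frac{10}3$. This is the 3-dimensional counterpart of the inequality $c_2\le 5c_1^2+36$ for surfaces.
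\end{abstract}
\maketitle

\section{\bf Introduction}

Noether's inequality for minimal surfaces of general type has a holomorphic form, $K^2\ge 2p_g-4$, and a topological form, $c_2\le 5c_1^2+36$. The second follows from the first by Riemann--Roch. In dimension three this link is lost, since the Euler number $e=c_3$ is not determined by $K^3$ and $\chi(\OO)$. So Reid's request for a 3-dimensional Noether inequality (see \cite{CCZ}) has a second half.

\begin{question}\label{Q}
What is the sharp lower bound for the Euler number of a 3-fold with ample canonical class in terms of $K^3$?
\end{question}

Earlier work on the two halves is as follows.
\begin{itemize}
\item The inequality $K^3\ge\frac43p_g-\frac{10}3$ was proved by Chen \cite{Chen} for smooth 3-folds with $K$ ample, and by Catanese, Chen and Zhang \cite{CCZ} for $K$ nef. Singular minimal models are treated in \cite{CC,CCJ,CHJ}.
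\item 3-folds attaining equality are said to lie on the \emph{Noether line}. They were found by Kobayashi \cite{Kob}, and described as fibrations in $(1,2)$-surfaces by Coughlan and Pignatelli \cite{CP}.
\item Hunt \cite{Hunt} began the geography of all three Chern numbers; see \cite{GM} for recent examples. Chang and Lopez \cite{CL} bounded $c_3$ linearly in terms of $K^3$, and Du and Sun \cite{DS} bounded Chern ratios in every dimension. To our knowledge the optimal slope was not known.
\end{itemize}

We answer Question \ref{Q} for all but finitely many deformation families.

\begin{thm}\label{main}
Let $X$ be a smooth complex projective 3-fold with $K_X$ ample and $K_X^3\ge10^6$. Then
$$e(X)\ge-90K_X^3-470.$$
Equality holds if and only if $K_X^3=\frac43p_g(X)-\frac{10}3$.
\end{thm}

\begin{rem}
For every $d\ge3$ the Noether line contains smooth 3-folds with $K$ ample and $K^3=4d-6$ (see \cite{CP}). So both constants are optimal. Some restriction on the volume is needed, since $X_{10}\subset\PP(1,1,1,1,5)$ has $K^3=2$ and $e=-652$. We have not optimized the number $10^6$.
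\end{rem}

The proof also describes the 3-folds close to the bound, and it gives an inequality valid in every volume.

\begin{cor}\label{near}
Let $X$ be as in Theorem \ref{main}, with $e(X)\le-89.9\,K_X^3$. Then $X$ is fibred by $(1,2)$-surfaces over a curve $B$, and $e(X)=-90K_X^3+470(g(B)-1)$.
\end{cor}

\begin{thm}\label{univ}
Every smooth complex projective 3-fold with ample canonical class satisfies $c_3\ge21c_1c_2-6c_1^3$.
\end{thm}

The main new tool is a bound for $\ch_3(\Omega_X)$, proved in Sections 2 and 3 by reduction modulo $p$. It settles the range $K_X^3\ge\frac52\chi(\omega_X)$ and slightly more. Section 4 shows that the remaining 3-folds are fibred by surfaces of three types, and Section 5 treats these types.

The use of Frobenius pull-backs to estimate $\ch_3$ follows H. Sun \cite{Sun}, and rests on Langer's work \cite{La1,La2}. Applying Bogomolov's inequality to extensions is the idea of Mumford and Reider \cite{Reider}. Our iteration of it is modelled on tilt stability \cite{BMT}.

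\begin{setup}{\bf The set up.}
Throughout, $X$ is a smooth complex projective 3-fold, $K=K_X$ is ample and $T=T_X$. The bundle $T$ is $K$-semistable, because $X$ has a K\"ahler--Einstein metric. Put
$$N=K^3,\quad \chi=\chi(\omega_X),\quad x=\frac{K\cdot c_2}{N}=\frac{24\chi}{N},\quad y=-\frac{e(X)}N .$$
The number $N$ is even \cite[2.1]{CCZ}. The class $\ch(\Omega_X)\exp(-K/3)$ has no term of degree one. We define $\delta$ and $\gamma$ by requiring that its degree two term has product $-\delta N$ with $K$, and that its degree three term is $\gamma N$. Then
\begin{equation}\label{xy}
\delta=x-\tfrac13\ge0,\qquad y=2\gamma+\tfrac x3-\tfrac2{27}.
\end{equation}

A \emph{fibration of type $(v,r)$} is a morphism $f:X\to B$ onto a smooth curve, with connected fibres, whose general fibre $F$ has $K_F^2=v$ and $p_g(F)=r$. For such $f$ we write
$$g=g(B),\quad h=g-1,\quad L=K_{X/B},\quad \kappa=L^3,\quad \lambda=\deg f_*L .$$
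Thus $N=\kappa+6vh$. Pull-backs of $K$ and $L$ are denoted by the same letters, and $z_+=\max\{z,0\}$.
\end{setup}

\section{\bf Reduction to surfaces and the upper bound of $\ch_3$}

\begin{setup}\label{known}{\bf Known results.}
Spread $X$ out over a finitely generated $\mathbb Z$-algebra, and consider general geometric fibres $X_p$ of characteristic $p\to\infty$. On $X_p$ the bundle $T$ is semistable. The symbols $O(\cdot)$ and $o(\cdot)$ refer to this limit. For a sheaf $W$ on $X_p$ we use the normalized invariants
$$\deg W=\frac{c_1(W)K^2}{pN},\qquad q(W)=\frac{2\ch_2(W)K}{p^2N},\qquad \hat h^i(W)=\frac{6h^i(W)}{p^3N}.$$
Let $W$ be torsion free. Let $m_1,m_2,\dots$ be its Harder--Narasimhan slopes with respect to $\deg$, repeated according to rank. If the rank and the slopes stay bounded, then, uniformly in $W$,
\begin{align}
q(W)&\le\sum m_i^2+O(p^{-4}),\label{Bog}\\
\hat h^0(W)&\le\sum (m_i)_+^3+o(1),\qquad \hat h^3(W)\le\sum(-m_i)_+^3+o(1).\label{sec}
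\end{align}
Indeed, by \cite[Theorem 3.3]{La1} a semistable sheaf of bounded rank $r$ has $(2rc_2-(r-1)c_1^2)K\ge-O(p^{-2})$. With the Hodge index theorem this gives \eqref{Bog}. By \cite[Theorem 3.3]{La2}, if $H$ is very ample, a semistable sheaf of rank $r$ and slope $\mu=c_1H^2/r\ge0$ has
$$h^0\le rH^3\binom{\mu/H^3+\ln(r+1)+3}{3}.$$
With Serre duality this gives \eqref{sec}. Finally, let $\Fr$ be the Frobenius morphism. By \cite[Corollary 2.5]{La1}, all slopes of $\Fr^*T$ are $-\frac13+o(1)$.
\end{setup}

\begin{setup}{\bf The key inequality.}
We return for a moment to characteristic zero. Let $S\subset X$ be a prime divisor with normalization $S^\nu$. For a subsheaf $W\subset T|_{S^\nu}$ put
$$s(W)=\frac{c_1(W)\cdot K}{K^2S}+\frac{\operatorname{rk}W}3 .$$
Let $s(S)$ be the maximum of $s(W)$ over subsheaves of rank one or two.

Suppose that $\phi_i\in H^0(k_iK)$, $0\le i\le3$, are algebraically independent, with $1\le k_0\le\dots\le k_3$. We call $(k_0,\dots,k_3)$ a \emph{system of weights}. Let $0\to\OO\to\mathcal A\to T\to0$ be the Atiyah extension of $K$. Differentiating the $\phi_i$ gives a generically bijective map
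\begin{equation}\label{jac}
\mathcal A\longrightarrow\bigoplus\OO(k_iK).
\end{equation}
Its determinant defines a divisor $J\in|(1+\sum k_i)K|$.
\end{setup}

\begin{thm}\label{key}
Let $a,b>0$ and $t\ge u:=a+b$ be rational numbers such that
\begin{enumerate}
\item $b^2<u^2-2\delta$ and $a^2+3ta\le3t(2u-t)$;
\item $k_2+k_3+\frac13$ and $k_1+k_2+k_3+\frac23-b$ are at most $t-\frac a2$;
\item $s(S)<t$ for every component $S$ of $J$.
\end{enumerate}
Then $\gamma\le u\delta$.
\end{thm}

\begin{proof}
Put $\tau=t-u$. On $X_p$ let $T_0=\Fr^*T\otimes\OO(-\lfloor p(u-\frac13)\rfloor K)$. Its slopes are $-u+o(1)$, and $q(T_0)=3u^2-2\delta+o(1)$. Riemann--Roch gives
\begin{equation}\label{RR}
3u^3-6u\delta+6\gamma\le\hat h^1(T_0)+\hat h^3(T_0)+o(1).
\end{equation}
We show that the right hand side is at most $3u^3+o(1)$.

\smallskip
1) \emph{Curves on divisors.} For a prime divisor $S\subset X_p$ put $t_S=t$ if $S\subset J$, and $t_S=t-\frac a2$ otherwise. We claim that there is an integer $m$, independent of $p$ and $S$, with the following property. There are a finite birational map $S'\to S$ and an integral curve $C\in|mK|_{S'}|$ such that, on the normalization of $C$, every subsheaf $W\subset\Fr^*T$ of rank $r\ge1$ satisfies
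\begin{equation}\label{curve}
\frac{c_1(W)}{p\,K\cdot C}+\frac r3-(r-1)b\le t_S .
\end{equation}
This is clear for $r=3$, so let $r\le2$.

If $S\not\subset J$, take $mK$ very ample, $S'=S$ and $C$ general. The Frobenius pull-back of \eqref{jac} is generically injective on $C$. The preimage of $W$ in $\Fr^*\mathcal A$ has rank $r+1$ and the same degree as $W$. So $c_1(W)/(pK\cdot C)$ is at most the sum of the $r+1$ largest weights, and (2) applies.

For the finitely many components of $J$, take $S'=S^\nu$ in characteristic zero, and choose a smooth curve $C$ by the Mehta--Ramanathan theorem. By (3), the $\mathbb Q$-twist of $\Lambda^r\Omega_X|_C$ by $(t-\frac r3)K$ has positive slopes, so it is ample. Ampleness survives reduction modulo large $p$ and Frobenius pull-back. This proves \eqref{curve}.

\smallskip
2) \emph{Polar parts.} Let $D$ be an effective divisor on $X_p$ with $\theta:=\deg\OO(D)\le a$. We claim that
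\begin{equation}\label{polar}
\hat h^0(T_0(D)/T_0)\le(\tau+\theta)^3-\tau^3+o(1).
\end{equation}
Since $D^2K\le(DK^2)^2/N$, some component $S$ of $D$ has $DSK\le p\theta K^2S$. Remove it and repeat. We obtain a chain $0=D_0<\dots<D_n=D$ such that $S_j=D_j-D_{j-1}$ is prime and
$$D_jS_jK\le p\theta_jK^2S_j,\qquad\text{where }\theta_j=\deg\OO(D_j).$$
The sheaf $T_0(D)/T_0$ is filtered by the sheaves $T_0(D_j)|_{S_j}$.

Take $C$ as in 1) for $S=S_j$. As $\theta_j-u\le-b$, inequality \eqref{curve} shows that for $i\ge0$ every non-zero subsheaf of $T_0(D_j-imK)$ on the normalization of $C$ has degree at most
$$mK^2S\,\bigl(p(t_S+\theta_j-u)+3-im\bigr).$$
If this number is negative, the bundle has no sections. Otherwise $h^0$ exceeds it by at most $3$. Restricting successively to $C$ and summing over $i$ gives
$$\hat h^0(T_0(D_j)|_{S_j})\le(\theta_j-\theta_{j-1})\bigl(3(t_S+\theta_j-u)_+^2+O(p^{-1})\bigr).$$
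If $S\subset J$, then $\theta_j-\theta_{j-1}=O(p^{-1})$. If $S\not\subset J$, then $t_S+\theta_j-u\le\tau+\frac12(\theta_j+\theta_{j-1})$. In both cases the bound is at most the integral of $3(\tau+z)^2+O(p^{-1})$ over $[\theta_{j-1},\theta_j]$. Summing over $j$ proves \eqref{polar}.

\smallskip
3) \emph{Killing $H^1$.} Fix $0<\epsilon<u$ with $3u\epsilon<u^2-2\delta-b^2$. Let $\xi_1,\dots,\xi_n\in H^1(T_0)$ be linearly independent, with $n=O(p^3)$. We construct torsion free sheaves $Q_k$ with maps $T_0\to Q_k$, starting from $Q_0=T_0$. The image of $\xi_k$ in $H^1(Q_{k-1})$ defines an extension
$$0\to Q_{k-1}\to E_k\to\OO\to0 .$$
Let $P_k\subset E_k$ be the part of the Harder--Narasimhan filtration with slopes $>-\epsilon$, and put $Q_k=E_k/P_k$.

By induction, the slopes of $Q_k$ lie between the minimal slope of $T_0$ and $-\epsilon$. Those of $P_k$ lie in $(-\epsilon,0]$. Hence $\deg Q_k\ge\deg T_0$, and all these sheaves have rank at most $3u/\epsilon+2$.

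The extension $E_k$ is pushed out from $T_0$, so
$$\operatorname{coker}(T_0\to E_k)=\operatorname{coker}(T_0\to Q_{k-1})\oplus\OO .$$
Put $Q=Q_n$ and $G=\operatorname{coker}(T_0\to Q)$. Then $G$ is globally generated, and every $\xi_k$ maps to zero in $H^1(Q)$.

Let $-w_i$ be the slopes of $Q$, and put $a_0=-\sum\deg P_k\ge0$. Then
$$0<w_i\le u+o(1),\qquad \sum w_i=3u-a_0+o(1).$$
By \eqref{Bog}, $q(P_k)\le-\epsilon\deg P_k+O(p^{-4})$. There are $O(p^3)$ steps, so \eqref{Bog} for $Q$ gives
$$\sum w_i^2\ge 3u^2-2\delta-3u\epsilon-o(1).$$
This exceeds $2u^2+b^2$ by a fixed positive amount. But numbers in $[0,u]$ with sum at most $2u+b$ have square sum at most $2u^2+b^2$. Therefore, for large $p$,
$$\sum w_i>2u+b,\qquad a_0<a .$$

If the image of $T_0\to Q$ had rank at most two, then $\deg G\ge0$ would give $\deg Q\ge-2u-o(1)$, a contradiction. So $0\to T_0\to Q\to G\to0$ is exact, $\deg G=a_0$ and $n\le h^0(G)$.

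\smallskip
4) \emph{The estimate for $\hat h^1$.} Let $D$ be the divisorial cycle of the torsion of $G$, and let $\theta=\deg\OO(D)$. The torsion free quotient of $G$ has non-negative slopes with sum $a_0-\theta$. In particular $\theta\le a_0$. Since $Q$ is torsion free and $T_0$ is locally free, the torsion of $G$ embeds in $T_0(D)/T_0$. By \eqref{sec} and \eqref{polar},
$$\hat h^0(G)\le(a_0-\theta)^3+(\tau+\theta)^3-\tau^3+o(1)\le(\tau+a_0)^3-\tau^3+o(1).$$
Take $n=\min\{h^1(T_0),Ap^3\}$ with a fixed integer $A>Nt^3$. The bound just found forces $n=h^1(T_0)$. Thus
$$\hat h^1(T_0)\le(\tau+a_0)^3-\tau^3+o(1).$$

\smallskip
5) \emph{The estimate for $\hat h^3$.} At points of codimension at most one, $G$ needs at most $R=\operatorname{rk}Q$ generators. So $R$ general sections generate it at all but finitely many such points, and $2R$ general sections generate it at all of them. Let $W$ be the kernel of the resulting map $\OO^{2R}\to G$. The slopes of $W$ are non-positive with sum $-a_0$. The cokernel has dimension at most one, so
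$$\hat h^2(G)\le2R\,\hat h^2(\OO)+\hat h^3(W)\le a_0^3+o(1).$$
Also $\hat h^3(Q)\le\sum w_i^3+o(1)\le2u^3+(u-a_0)^3+o(1)$. Since $h^3(T_0)\le h^2(G)+h^3(Q)$, we obtain
$$\hat h^1(T_0)+\hat h^3(T_0)\le3u^3+a_0\bigl(a_0^2+3ta_0-3t(2u-t)\bigr)+o(1).$$
The bracket is non-positive by (1), and \eqref{RR} gives $\gamma\le u\delta$.
\end{proof}

\section{\bf The slope problem for surfaces in $X$}

To apply Theorem \ref{key} we need to bound $s(S)$ for a possibly very singular surface $S$. From now on we work over $\mathbb C$.

\begin{thm}\label{surf}
Let $S\subset X$ be a prime divisor, $d=K^2S$ and $\theta=d/N$. Then
$$s(S)\le\frac\delta\theta+\frac\theta2+1+\frac1d
\qquad\text{and}\qquad
s(S)\le\max\Bigl\{\frac83+\frac3d+\frac\theta2,\ \theta+\frac53\Bigr\}.$$
\end{thm}

\begin{proof}
Let $\nu:\tilde S\to S$ be a resolution. Degrees with respect to $K$ may be computed on $\tilde S$. Put $\sigma=KS^2/d$ and $k=-K_{\tilde S}\cdot K/d$. The Hodge index theorem gives $\sigma\le\theta$. The sectional genus of $(\tilde S,K)$ is non-negative, so $k\le1+2/d$. Let $W\subset\nu^*T$ be saturated of rank one or two.

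\smallskip
1) If $W$ has rank one, put $E=\Omega_X$ and $M=W^*$. If it has rank two, put $E=T$ and $M=(\nu^*T/W)^{**}$. Let $E'$ be the kernel of $E\to\nu_*M$, and twist all Chern characters by $\exp(-c_1(E)/3)$. By Grothendieck--Riemann--Roch,
$$\ch_2(\nu_*M)K=d\Bigl(-s(W)+\frac{1+k}2\Bigr).$$
The cokernel of $E\to\nu_*M$ has dimension at most one. Hence
$$\ch_2(E')K\ge-\delta N+d\Bigl(s(W)-\frac{1+k}2\Bigr).$$
The twisted $K$-slopes of $E'$ are non-positive with sum $-d$. Bogomolov's inequality and the Hodge index theorem, applied to its Harder--Narasimhan factors, give $\ch_2(E')K\le d^2/(2N)$. This proves the first bound.

\smallskip
2) Every saturated line subsheaf $M\subset T_{\tilde S}$ has $M\cdot K\le d$. Indeed, if $M\cdot K>0$, the leaves of $M$ are rational curves \cite{BM}. After blowing up, making a base change and resolving, we may assume that they form a fibration over a curve $\Gamma$ with reduced fibres. These operations preserve the ratio $M\cdot K/K^2$, because the base change ramifies only along invariant curves.

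Now $M=-K_{\tilde S/\Gamma}$. Contract $\tilde S$ to a $\PP^1$-bundle and write $K=A-\sum m_iE_i$, where $A$ comes from the bundle and the $E_i$ are the total exceptional curves. If $n\ge1$ is the degree of $K$ on a fibre, then $0\le m_i\le n$. So
$$M\cdot K=A^2/n-\sum m_i\le\Bigl(A^2-\sum m_i^2\Bigr)/n\le K^2 .$$

\smallskip
3) Let $T'$ be the saturation of $T_{\tilde S}$ in $\nu^*T$, and write its degree as $(k+\rho)d$. Then $\rho d$ is the ramification number of the normalization of a general hyperplane section of $S$, divided by the multiple of $K$ used. At a plane curve singularity the ramification number is at most the delta invariant, which is half the degree of the conductor. The conductor of $S$ has $K$-degree $(1+\sigma+k)d\ge0$. Hence
$$0\le\rho\le\tfrac12(1+\sigma+k)\le1+\tfrac\theta2+\tfrac1d .$$
The quotient $\nu^*T/T'$ has degree $(-1-k-\rho)d\le(\sigma-\rho)d$. By 2), a line subsheaf of $T'$ has degree at most $(1+\rho)d$.

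If $W\subset T'$, it follows that $s(W)\le\max\{1,k\}+\rho+\frac23$. Otherwise $s(W)\le1+\sigma+\frac23$. This proves the second bound.
\end{proof}

\begin{cor}\label{num}
\begin{enumerate}
\item One always has $y\le21x-6$.
\item Suppose $N\ge10$ and $x\le9.62$. If $(1,1,1,1)$, $(1,1,1,3)$ or $(1,1,2,2)$ is a system of weights, then $y<89.9$.
\end{enumerate}
\end{cor}

\begin{proof}
For $\theta\le3$, the second bound of Theorem \ref{surf} gives $s(S)\le\frac{17}3+\frac1{2N}$. For $\theta\ge3$ we use the first bound, which is convex in $\theta$.

(1) The system $|5K|$ is free \cite{EL}, so $(5,5,5,5)$ is a system of weights. The components of $J$ have $\theta\le21$. Hu's inequality $N\ge\frac43\chi-2$ (see \cite{Hu}) gives $x\le36$. Hence $s(S)<15$ for every component of $J$. Theorem \ref{key} applies with
$$u=\tfrac{31}3,\qquad a=\tfrac92,\qquad b=\tfrac{35}6,\qquad t=15 .$$
By \eqref{xy}, $y\le\frac{62}3(x-\frac13)+\frac x3\le21x-6$.

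(2) Here $\theta\le7$ and $\delta<9.287$, so $s(S)<5.87$ for every component of $J$. Take
$$u=\tfrac{14}3,\qquad a=2.9,\qquad b=\tfrac{53}{30},\qquad t=5.9 .$$
Then $b^2<3.13<u^2-2\delta$, and $a^2+3ta=59.74<60.77=3t(2u-t)$. Both numbers in condition (2) are at most $\frac{13}3<t-\frac a2$. So $y\le\frac{28}3\delta+\frac x3<89.9$.
\end{proof}

\section{\bf 3-folds of small slope}

In Lemmas \ref{weights} and \ref{pencil}, $\Sigma$ is the canonical image of $X$. We take a resolution $\pi:X'\to X$ of $|K|$ which is an isomorphism outside the base locus, and write $\pi^*K=M+Z$ with $|M|$ the free moving part.

\begin{setup}\label{facts}{\bf Three facts on fibrations.}
(a) Let $f:X\to B$ be a fibration and $\Delta$ an effective $\mathbb Q$-divisor. Suppose that $L+\Delta$ is $f$-ample, and that $(F,\Delta|_F)$ is log canonical for some smooth fibre $F\not\subset\operatorname{Supp}\Delta$. Then $L+\Delta$ is nef, by inversion of adjunction and \cite[Theorem 1.11]{Fuj}. In particular $L$ is nef. The sheaves $R^if_*L$ are nef vector bundles \cite{Kol}.

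(b) Suppose that $K-F_1-\dots-F_n$ is linearly equivalent to an effective divisor, where $n>\sqrt N$ and the $F_i$ are general members of an irreducible covering family of prime divisors. Then $K^2F_1\le N/n$, so $KF_1F_2<1$ by the Hodge index theorem. Thus general members are disjoint. They are the fibres of a fibration with $v\le N/n$.

(c) If $\chi>p_g$, then $X$ has a fibration with $\chi-p_g\le N/(6v)$. Indeed, $\chi-p_g=q-1-h^{2,0}$. If the Albanese image had dimension at least two, then wedging with a general 1-form would give $h^{2,0}\ge q-1$, by Castelnuovo--de Franchis. So the Albanese map is a fibration over a curve of genus $q$, and $N\ge6v(q-1)$ by (a).
\end{setup}

\begin{lem}\label{weights}
Suppose $N\ge10^6$ and $p_g\ge N/50$. Then $(1,1,1,1)$, $(1,1,1,3)$ or $(1,1,2,2)$ is a system of weights.
\end{lem}

\begin{proof}
The case $\dim\Sigma=3$ is clear. In the other cases we use the $\mathbb Q$-divisor method, as in \cite{CCZ}.

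Let $\dim\Sigma=2$, and let $S\in|M|$ be general. Then $K|_S\equiv nC+Z|_S$, where $n\ge2$ and $C$ is a component of a general fibre of $X'\to\Sigma$. By Kawamata--Viehweg vanishing, sections of $K_S+K|_S$ lift to $K_{X'}+K+S\le3K_{X'}$. By vanishing on $S$, the system $|K_S+\lceil K|_S-\frac1nZ|_S\rceil|$ restricts onto a complete system $|K_C+D|$ with $\deg D>0$. As $g(C)\ge2$, the system $|3K|$ does not contract $C$. This gives the weights $(1,1,1,3)$.

Let $\dim\Sigma=1$. By \ref{facts}(b) we have a fibration with $v\le51$, and $K\equiv nF+D$ with $D\ge0$ and $n\ge p_g-1$. Since $5K_F$ is very ample, $D|_F$ has multiplicities at most $5v<n$. So $(X,\frac1nD)$ is klt near $F$. As $K-F-\frac1nD$ is ample, Nadel vanishing shows that $H^0(2K)\to H^0(2K_F)$ is onto. The bicanonical map of $F$ is generically finite because $p_g(F)>0$ (see \cite{Xi1}). This gives the weights $(1,1,2,2)$.
\end{proof}

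\begin{lem}\label{pencil}
Suppose $N\ge10^6$, and either $p_g\ge\frac25N$ or $x>9.62$. Then $X$ has a fibration with $v\le200$.
\end{lem}

\begin{proof}
If $p_g<\frac25N$ and $x>9.62$, then $\chi-p_g>N/1200$, and \ref{facts}(c) applies. So assume $p_g\ge\frac25N$. It suffices to show that $\Sigma$ is covered by linear spaces of dimension $\dim\Sigma-1$. Each of these imposes at most three conditions on $|K|$, so \ref{facts}(b) then applies with $n=\lfloor(p_g-1)/3\rfloor$. For $\dim\Sigma=1$ there is nothing to prove.

We use Reid's theorem \cite{Reid}: for $n\ge10$, a non-degenerate surface in $\PP^n$ of degree less than $\frac43(n-2)$ is covered by lines.

{\bf Case 1}. $\dim\Sigma=3$. If the canonical map were birational, the inequalities of Castelnuovo and Clifford on a general curve section $C$ would give
$$3p_g-9\le h^0(2M|_C)\le N+1,$$
which is false. So $\deg\Sigma\le N/2\le\frac54p_g$, and the general hyperplane section of $\Sigma$ is covered by lines. Hence $\Sigma$ is covered by a family of lines of dimension at least three. By Segre's theorem (see \cite{Rog}), such a 3-fold is $\PP^3$, a quadric, or is covered by planes. Only the last is possible here.

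{\bf Case 2}. $\dim\Sigma=2$. Let $C$ be a component of a general fibre. Then $N\ge(K\cdot C)\deg\Sigma$. If $K\cdot C\ge2$, Reid's theorem applies.

If $K\cdot C=1$, exactly one component $E$ of $Z$ meets $C$, and it has coefficient one. It is $\pi$-exceptional, since otherwise $K_{X'}\cdot C=1$ would be odd. As $E$ dominates $\Sigma$, every non-zero section of $K$ vanishes to order exactly one along $E$. So $H^0(K)$ injects into $\mathfrak m/\mathfrak m^2$, where $\mathfrak m$ is the maximal ideal at the generic point of $\pi(E)$. Since $p_g>3$, $\pi(E)$ is a curve, and $\mathfrak m/\mathfrak m^2$ has dimension two over its function field. Thus the general fibres of $E\to\pi(E)$ map onto lines, and these cover $\Sigma$.
\end{proof}

The next lemma takes the place of the rounding up problem of \cite{CCZ}.

\begin{lem}\label{lct}
Let $F$ be a smooth surface with $K_F$ ample and $v=K_F^2\ge2$. Let $D\in|K_F|$. Then $(F,\frac5{6v}D)$ is log canonical. If $v\le3$ or $|K_F|$ is free, then $(F,\frac1vD)$ is log canonical.
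\end{lem}

\begin{proof}
The divisor $\frac1vD$ is a convex combination of divisors $\frac1nC$, where $C$ is a component of $D$ and $n=K_F\cdot C$. The Hodge index theorem gives $2p_a(C)\le2+n+n^2/2$.

If $n\ge3$, then $C$ has multiplicities at most $n$. If $n=2$, then $p_a(C)\le3$, so the singularities of $C$ are double points or of type $D_4$, $D_5$, $E_6$. In both cases $(F,\frac1nC)$ is log canonical. If $n=1$, then $p_a(C)\le1$, and $(F,C)$ is log canonical except at an ordinary cusp, where the threshold is $\frac56$. This proves the first assertion, and the second away from such cusps.

Suppose that $C$ has $n=1$ and a cusp $P$. Then $C^2=-1$ and $|K_F|$ is not free, so we may assume $v\le3$. Write $D=mC+D'$ with $C\not\subset D'$. Then $C\cdot D'=m+1$, so $m\le v-1\le2$, and $D'$ is smooth or empty at $P$. The usual three blow ups of the cusp give a log resolution of $D$ near $P$. The exceptional curves have log discrepancies $2,3,5$. The multiplicities of $D$ along them are at most $2m+1$, $3m+2$, $6m+3$, hence at most $2v,3v,5v$.
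\end{proof}

\begin{thm}\label{slope}
Let $f:X\to B$ be a fibration of type $(v,r)$ other than $(1,1)$, $(1,2)$, $(2,3)$. Then $\kappa\ge\frac52\lambda$ and $N\ge\frac52\chi-6v$.
\end{thm}

\begin{proof}
We have $\chi\le\lambda+\chi(\OO_F)h$ by \ref{facts}(a). Noether's inequality on $F$ gives $6v\ge\frac52\chi(\OO_F)$. So the second assertion follows from the first. For the first we may assume $r\ge1$, hence $v\ge2$. We combine Xiao's method \cite{Xi2,Ohno} with Lemma \ref{lct}.

\smallskip
1) Let $E_1\subset\dots\subset E_l=f_*L$ be the Harder--Narasimhan filtration, with ranks $r_j$ and slopes $\mu_1>\dots>\mu_l\ge0$. Put $\mu_{l+1}=0$, so that $\lambda=\sum r_j(\mu_j-\mu_{j+1})$. On a blow up of $X$, let $M_j\le L$ be the line bundle generated by $E_j$, and let $M_{l+1}=L$. The classes $H_j=M_j-\mu_jF$ are nef, and $M_{j+1}-M_j$ is effective. Put $d_j=LM_jF$, so that $d_{l+1}=v$.

Suppose that $L-\beta F$ is nef. Multiplying it by $H_{j+1}^2-H_j^2$ and summing over $j$ gives
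\begin{equation}\label{xiao}
\kappa\ge v\beta+\sum_{j=1}^l(d_j+d_{j+1})(\mu_j-\mu_{j+1}).
\end{equation}

\smallskip
2) A moving curve on $F$ has canonical degree at least two, by parity and the Hodge index theorem. So $d_j\ge2r_j-2$ if $E_j$ maps $F$ to a curve. If it maps $F$ to a surface, then $M_j^2F\ge2r_j-4$, as $F$ is not ruled. In that case $d_j\ge2r_j-4$ and $d_j^2\ge v(2r_j-4)$.

Thus $d_j$ is at least $0$, $2$, $3$, $2r_j-4$ for $r_j=1$, $2$, $3$ and $r_j\ge4$ respectively. Moreover $d_j\ge5$ if $r_j=4$ and $v\ge5$. Using also $v\ge d_l$, we find
\begin{equation}\label{coeff}
d_j+d_{j+1}\ge\tfrac52r_j-\tfrac12,
\end{equation}
except when $j=l$ and $v=r\in\{2,3,4\}$. In the exceptional cases $d_l=v$.

\smallskip
3) Let $F$ be general. Choose $D_1,D_2\in|K_F|$, with $D_1$ coming from $E_1$. Suppose that $(F,\alpha_1D_1+\alpha_2D_2)$ is log canonical, where $\alpha_1,\alpha_2\ge0$ are rational. For $n$ divisible, the bundle $\Sym^{n\alpha_1}E_1\otimes\Sym^{n\alpha_2}E_l$ remains globally generated after twisting down by a divisor of degree $n(\alpha_1\mu_1+\alpha_2\mu_l)-2g$. So $\alpha_1D_1+\alpha_2D_2$ extends to an effective $\mathbb Q$-divisor
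$$\Delta\equiv(\alpha_1+\alpha_2)L-(\alpha_1\mu_1+\alpha_2\mu_l-2g/n)F .$$
Apply \ref{facts}(a) and let $n\to\infty$. We see that in \eqref{xiao} we may take
$$\beta=\frac{\alpha_1\mu_1+\alpha_2\mu_l}{1+\alpha_1+\alpha_2}.$$
By Lemma \ref{lct} we can choose $(\alpha_1,\alpha_2)=(\frac5{6v},0)$. Then $v\beta\ge\frac12\mu_1$. With \eqref{xiao} and \eqref{coeff}, this proves the theorem outside the exceptional cases.

\smallskip
4) Let $v=r\in\{2,3,4\}$. Since $d_l=v$, the system $|K_F|$ has no fixed part. By 2), $v-M_l^2F$ is at most $2,1,0$ respectively. So a general $D_2$ is smooth, and $|K_F|$ is free if $v=4$.

Take $(\alpha_1,\alpha_2)=(\frac1v,1-\frac1v)$. The pair is log canonical along $D_2$ by inversion of adjunction, because $D_1\cdot D_2=v$. It is log canonical elsewhere by Lemma \ref{lct}. Now $v\beta=\frac12(\mu_1-\mu_l)+\frac r2\mu_l$ and $d_l+d_{l+1}=2r$. So \eqref{xiao} again gives $\kappa\ge\frac52\lambda$.
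\end{proof}

\section{\bf The Euler number of the three remaining fibrations}

\begin{thm}\label{one}
Let $f:X\to B$ be a fibration.
\begin{enumerate}
\item If $f$ has type $(1,2)$, then $\kappa=\frac43\lambda$ and $-e(X)=90N-470h$.
\item If $f$ has type $(1,1)$, then $\kappa=2\lambda$ and $-e(X)=42N-206h$.
\end{enumerate}
\end{thm}

\begin{proof}
1) Every fibre $F_b$ is Gorenstein with $K^2F_b=1$, so it is integral. The general fibre is regular, so $R^1f_*L=0$. Relative Kodaira vanishing, base change and duality give $H^1(F_b,kL)=0$ for all $k$. The fibre of $\RR=\bigoplus_{k\ge0}f_*(kL)$ at $b$ is therefore the canonical ring of $F_b$. Its quotient by a non-zero element of degree one is the section ring $A$ of $(C,L|_C)$. Here $C$ is an integral Gorenstein curve of genus two with $\omega_C=2L|_C$ and $h^0(L|_C)=r-1$.

These rings are known (cf. \cite{FPR}). If $r=2$, then $L|_C=\OO(P)$ for a smooth point $P$ with semigroup $\langle2,5\rangle$. If $r=1$, the quotient of $A$ by the two sections of $\omega_C$ is a Gorenstein Artin ring with a basis in degrees $0,3,3,6$. It is thus a complete intersection of two quadrics in two variables. Hence every fibre of $\RR$ is a complete intersection, of the form
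$$X_{10}\subset\PP(1,1,2,5)\ \ (r=2),\qquad X_{6,6}\subset\PP(1,2,2,3,3)\ \ (r=1).$$
For $r=2$ this says that $f$ is simple in the sense of \cite{CP}.

\smallskip
2) Let $\mathcal I$ be the kernel of $\mathcal S=\Sym(\RR_1\oplus\dots\oplus\RR_5)\to\RR$. Locally on $B$ it is generated by a homogeneous regular sequence. In the Grothendieck group of $B$ put
$$U_k=[(\mathcal S_+/\mathcal S_+^2)_k]-[(\mathcal I/\mathcal S_+\mathcal I)_k].$$
Let $u_k$ be its rank and $w_k$ its degree. Then $u_k$ is the number of minimal generators of degree $k$ minus the number of minimal relations of degree $k$. If there are neither, the natural map between the two bundles is an isomorphism and $U_k=0$.

Filter $\mathcal I/\mathcal I^2$ by the degrees of its generators. The conormal and Euler sequences give
\begin{equation}\label{chern}
1+\ch(\Omega_{X/B})\equiv\sum(u_k+w_kF)\exp(-kL).
\end{equation}
The terms of degree one show that $\sum w_k=0$. Let $P(z)=\prod(1-z^k)^{-u_k}$. The isomorphism $\operatorname{gr}_{\mathcal I}\mathcal S=\Sym_\RR(\mathcal I/\mathcal I^2)$ gives
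$$\sum(\deg\RR_k)z^k=P(z)\sum\frac{w_kz^k}{1-z^k}.$$
On the other hand, Riemann--Roch gives
$$\deg\RR_k=\tfrac1{12}k(k-1)(2k-1)\kappa+(2k-1)\lambda\qquad(k\ge1).$$
We compare coefficients, and then use \eqref{chern} together with
$$-e(X)=2\ch_3(\Omega_{X/B})-\tfrac13N+24\chi .$$

{\bf Case} $r=2$. Here $(u_1,u_2,u_5,u_{10})=(2,1,1,-1)$. The equation $w_3=0$ gives $\kappa=4d$ and $\lambda=3d$ for some $d$. Then $(w_1,w_2,w_5,w_{10})=(3,2,5,-10)d$, and
$$2\ch_3(\Omega_{X/B})=-\tfrac\kappa3\sum k^3u_k+\sum k^2w_k=\tfrac{3460}3d-864d=\tfrac{868}3d .$$
As $N=4d+6h$ and $\chi=3d+3h$, we get $-e(X)=360d+70h=90N-470h$.

{\bf Case} $r=1$. Here $(u_1,u_2,u_3,u_6)=(1,2,2,-2)$. The equation $w_4=0$ gives $\kappa=2\lambda$. Then $(w_1,w_2,w_3,w_6)=(1,2,3,-6)\lambda$ and $2\ch_3(\Omega_{X/B})=\frac{182}3\lambda$. As $N=2\lambda+6h$ and $\chi=\lambda+2h$, we get $-e(X)=84\lambda+46h=42N-206h$.
\end{proof}

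In type $(2,3)$ the special fibres need not look like the general one, so we use the involution instead.

\begin{thm}\label{two}
Let $f$ be a fibration of type $(2,3)$, and let $N\ge100$. Then $\kappa\ge2\lambda$ and $-e(X)\le75N+186$.
\end{thm}

\begin{proof}
1) The general fibre is a double plane branched along a smooth octic. So $X\dashrightarrow\PP(f_*L)$ has degree two, and its base locus lies in finitely many fibres. Let $\nu$ be the number of these fibres. On the blow up of the base ideal write $L=M+E$, with $M$ the moving part. Then
$$n:=\kappa-2\lambda=L^3-M^3=E(L^2+LM+M^2).$$
Both $L$ and $M$ are nef over $B$, and $kL+M$ is ample over $B$ for large $k$. So each of the $\nu$ fibres contributes at least one, and $n\ge\nu$.

\smallskip
2) The covering involution $\iota$ is biregular since $K$ is ample. Put $Y=X/\iota$, so that $-e(X)=e(\Fix\iota)-2e(Y)$. The fixed locus is a disjoint union of smooth surfaces $R_i$, a smooth curve $\Gamma$ (possibly empty or disconnected) and $m$ points.

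The involution acts by $-1$ on $H^0(K_F)$ and trivially on $H^0(2K_F)$. Its Lefschetz numbers on $\OO_X$ and $\OO_X(2K)$ are therefore
$$\Lambda_0=\chi-2h,\qquad\Lambda_2=\tfrac12N+3\chi,$$
where $\chi=\lambda+4h$ and $N=2\lambda+n+12h$. The holomorphic Lefschetz formula gives
\begin{gather*}
\Lambda_0=\sum\Bigl(\tfrac12\chi(\OO_{R_i})-\tfrac18(K+R_i)R_i^2\Bigr)-\tfrac18K\Gamma+\tfrac m8,\\
\sum K^2R_i+K\Gamma=2(\Lambda_2-\Lambda_0)=3N-2n-4h .
\end{gather*}
By Noether's formula on the $R_i$,
$$e(\Fix\iota)=24\Lambda_0+\sum(2R_i^3+KR_i^2-K^2R_i)+3K\Gamma+e(\Gamma)-2m .$$

Put $d_i=K^2R_i$ and $\sigma_i=KR_i^2/d_i$. By the Hodge index theorem on $R_i$, the $i$-th summand is at most $(2\sigma_i^2+\sigma_i-1)d_i$. As in the proof of Theorem \ref{surf},
$$-2-2/d_i\le\sigma_i\le d_i/N\le3+4/N .$$
So the summand is at most $21d_i$ if $d_i\ge2$, and at most $27$ if $d_i=1$.

Outside the $\nu$ special fibres, $Y=\PP(f_*L)$. There the unique horizontal $R_i$ maps to a divisor meeting every plane, so no vertical $R_i$ occurs. Each special fibre has at most two components. Hence there are at most $2\nu+1$ surfaces $R_i$. Since $e(\Gamma)\le2K\Gamma$ and $24\Lambda_0=12N-12n-96h$, we obtain
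$$e(\Fix\iota)\le75N-54n-180h+6(2\nu+1).$$

\smallskip
3) Let $\tilde S$ be a resolution of a component $S$ of a special fibre. As $KS^2\le0$, we have $K_{\tilde S}\cdot K\le K^2S\le2$. We claim that $q(\tilde S)\le3$. If $\tilde S$ is not of general type, then $q$ is at most the sectional genus \cite{Fuk}, which is at most $3$. Otherwise the minimal model has volume at most $2$ by the Hodge index theorem, so $q\le p_g\le3$.

Let $U\subset B$ be the complement of the $\nu$ special points. The kernel of $H^3(X,\mathbb Q)\to H^3(f^{-1}U,\mathbb Q)$ is the Gysin image of $\bigoplus H^1(\tilde S,\mathbb Q)$, by \cite[8.2.8]{Del}. It has dimension at most $12\nu$. The invariant part of $H^3(f^{-1}U,\mathbb Q)$ is $H^1(U,\mathbb Q)$. Hence $b_3(Y)\le2g+13\nu$. As $b_1(Y)=b_5(Y)=2g$, we get $-2e(Y)\le12g+26\nu$.

Altogether $-e(X)\le75N-54n+38\nu-168h+18\le75N+186$.
\end{proof}

\section{\bf The topological Noether inequality}

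\begin{setup}{\bf Proof of the main results.}
Theorem \ref{univ} is Corollary \ref{num}(1). Now let $N\ge10^6$. We claim that either $y<89.9$, or $X$ has a fibration of type $(1,2)$.

{\bf Case 1}. $p_g<N/50$. By \ref{facts}(c), $\chi\le p_g+N/6$, so $x\le4.48$. Corollary \ref{num}(1) gives $y\le88.08$.

{\bf Case 2}. $p_g\ge N/50$ and $x\le9.62$. Lemma \ref{weights} and Corollary \ref{num}(2) give $y<89.9$.

{\bf Case 3}. $x>9.62$. By Lemma \ref{pencil} there is a fibration with $v\le200$. We have $\frac52\chi-N>N/500>6v$. By Theorem \ref{slope} the type is $(1,1)$, $(2,3)$ or $(1,2)$. In the first two types $y<76$, by Theorems \ref{one} and \ref{two}.

This proves the claim. With Theorem \ref{one}(1) it gives Corollary \ref{near} and the inequality of Theorem \ref{main}. It also shows that equality holds exactly when $X$ has a fibration of type $(1,2)$ over $\PP^1$.

For such a fibration $N=\frac43\lambda-6$ and $p_g\ge\lambda-2$. So $N\le\frac43p_g-\frac{10}3$, and equality holds by \cite{Chen,CCZ}.

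Conversely, let $X$ lie on the Noether line. Lemma \ref{pencil} gives a fibration with $v\le200$. Since $f_*L$ is nef, $p_g\le\lambda+r(h+1)$. If the type is not $(1,2)$, then $\kappa\ge2\lambda$ by Theorems \ref{slope}, \ref{one} and \ref{two}. As $6v\ge2r$, this gives $N\ge2p_g-6v$, which is false. So the type is $(1,2)$, and
$$N=\tfrac43\lambda+6h\ge\tfrac43(p_g-2)+\tfrac{10}3h .$$
This forces $h=-1$, that is, $B=\PP^1$. \qed
\end{setup}

\begin{rem}
Unlike the inequality of \cite{CCZ}, Theorem \ref{main} does not extend unchanged to nef canonical classes. For $k\ge2$, the general 3-fold $X(4k;k)$ of \cite[Section 1]{CP} has $K^3=16k-6$. It is a hypersurface which is singular exactly along a smooth curve, with constant transversal type $E_8$. Its normal bundle has degree $-30k$ on that curve.

Its crepant resolution is smooth and minimal. By the formula of \cite{PP}, the Euler number of the resolution is the virtual value $-90K^3-470$ plus $8\cdot(-30k)$. Thus $e=-105K^3-560$.
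\end{rem}

\begin{question}
Does $e(X)\ge-105K_X^3-560$ hold for all smooth minimal 3-folds of general type of sufficiently large volume?
\end{question}

\end{document}
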